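\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\CS}{\mathcal S}
\newcommand{\kh}{\kappa_H}
\newcommand{\kg}{\kappa_G}
\newcommand{\e}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title{Global minimizers for the doubly-constrained Helfrich energy without symmetry: the case of large spontaneous curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choksi and Veneroni minimized the Canham--Helfrich functional among axisymmetric surfaces of given area and volume. They conjectured that among all embedded surfaces a minimizer always exists and is axisymmetric. We solve the embedded problem, with no restriction on symmetry or topology, for every area and volume and every spontaneous curvature beyond a threshold. Minimizers exist and consist of one large round sphere and many equal small ones. We also show that both parts of the conjecture are false, whether or not the surfaces are required to be connected.
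\end{abstract}

\noindent\textbf{Keywords:} Helfrich functional, Willmore functional, biomembranes, symmetry breaking, Heintze--Karcher inequality.
\medskip

\noindent\textbf{AMS subject classification:} 49Q10, 53A05 (53C42, 49Q20).

\section{Introduction and main results}

The Canham--Helfrich energy of a closed surface $\Sigma$ embedded in $\R^3$ is
\begin{equation}\label{eq:helfrich}
\HH(\Sigma)=\int_\Sigma\Big\{\frac{\kh}{2}(H-H_0)^2+\kg K\Big\}\,dA .
\end{equation}
Here $H=k_1+k_2$ and $K=k_1k_2$, and the principal curvatures $k_i$ are positive on the boundary of a ball. The rigidities $\kh>0$, $\kg\in\R$ and the spontaneous curvature $H_0\in\R$ are constants.

We determine the global minimizers of $\HH$ among all embedded surfaces of prescribed area and enclosed volume, when $|H_0|$ is large.
\medskip

This problem is the standard model for the shape of lipid vesicles \cite{Canham,Helfrich}. For $\kg/\kh\in(-2,0)$, Choksi and Veneroni \cite{CV} proved that a minimizer exists among finite systems of axisymmetric surfaces, which may have self-intersections. They conjectured that, whatever the area, the volume and $H_0$, the minimum among embedded surfaces is attained, and by an axisymmetric surface.

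The symmetry assumption has since been removed in weak classes. Minimizers were found among branched bubble trees by Mondino and Scharrer \cite{MS}, and among varifolds by Eichmann \cite{Eichmann} and by Brazda, Lussardi and Stefanelli \cite{BLS}. Smooth embedded minimizers are known for $H_0=0$ (see \cite{Schygulla,KM} and the references there) and for small $|H_0|$ \cite{MS}. By work of Rupp and Scharrer \cite{RS,Scharrer}, they also exist when the infimum lies below a threshold of Li--Yau type. On the other hand, if the area and volume are exactly those of two spheres of radius $2/H_0$, the infimum among embedded spheres is not attained \cite[Example 1.2]{RS}. That example disappears when several components are allowed, as in \cite{CV}. We know of no earlier result that identifies the minimizers for general constraints and large $|H_0|$, or that proves a loss of symmetry.

The shapes that we find are familiar in physics. Spheres of two sizes joined by closed necks appear as limit shapes in \cite{SBL}. Their stability is studied in \cite{Lipowsky}, and they have been observed in experiments \cite{Bhatia}. A sphere filled with small spheres is also used in \cite{Scharrer}, as a counterexample to a diameter bound. Our contribution is the proof that such configurations are the global minimizers.

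\subsection{The class of minimizers}

\paragraph{Notation.} A \emph{surface} is the boundary $\Sigma=\partial\Omega$ of a nonempty bounded open set $\Omega\subset\R^3$ of class $C^\infty$. It may have any number of components, of any genus. Its outer normal is $\nu$, its area is $|\Sigma|$ and its volume is $|\Omega|$. We write $\CS(A,V)$ for the set of surfaces of area $A$ and volume $V$. Its connected elements of genus $g$ form $\CS_g(A,V)$. Its connected elements that are invariant under the rotations about some line form $\CS_{\rm ax}(A,V)$.

Let $A_V:=(36\pi V^2)^{1/3}$ be the area of the sphere of volume $V>0$. If $A\le A_V$, there is no competitor other than a round sphere. We therefore assume $A>A_V$ and set
\[
\Lambda:=\frac{A^2}{V(A-A_V)},\qquad \lambda:=\frac{\kg}{\kh}.
\]

\begin{defi}\label{def:multi}
A \emph{multisphere of sign} $\sigma\in\{1,-1\}$ is a surface made of one round sphere of radius $R$ and $N\ge1$ round spheres of radius $r<R$. The small balls are pairwise disjoint. They lie outside the large sphere if $\sigma=1$, and inside it if $\sigma=-1$.
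\end{defi}

A multisphere belongs to $\CS(A,V)$ if and only if $n=N$ satisfies
\begin{equation}\label{eq:constraints}
4\pi(R^2+nr^2)=A,\qquad \frac{4\pi}{3}(R^3+\sigma nr^3)=V .
\end{equation}
Our first theorem solves the problem with free topology.

\begin{theo}\label{th:main}
There is a universal constant $C_*$ with the following property. Let $A>A_V$, and assume one of the conditions
\begin{itemize}
\item[\rm(a)] $-2<\lambda\le0$ and $H_0\ge C_*(2+\lambda)\Lambda$;
\item[\rm(b)] $-2<\lambda<0$ and $H_0\le -C_*(2+\lambda)|\lambda|^{-1}\Lambda$.
\end{itemize}
Then $\HH$ attains its minimum on $\CS(A,V)$, and every minimizer is a multisphere of sign $\sigma=\operatorname{sign}H_0$. The number of small spheres is $\lfloor n_*\rfloor$ or $\lceil n_*\rceil$. Here $n_*$ is the value of $n$ in the unique real solution, with $n>0$ and $R>r>0$, of \eqref{eq:constraints} and
\[
r-\frac{\sigma r^2}{3R}=\frac{2+\lambda}{|H_0|}.
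\]
In case {\rm(a)} there are axisymmetric minimizers. In case {\rm(b)} no minimizer is axisymmetric.
\end{theo}

For connected surfaces, the conjecture of \cite{CV} fails for \emph{every} pair $(A,V)$ with $A>A_V$ as soon as $|H_0|$ is large. Existence fails for one sign of $H_0$, and symmetry fails for the other.

\begin{theo}\label{th:connected}
Let $A>A_V$, let $g\ge0$ be an integer, and let $\kg\in\R$.
\begin{itemize}
\item[\rm(i)] There is $C_g$, depending only on $g$, such that for $H_0\ge C_g\Lambda$ the infimum of $\HH$ on $\CS_g(A,V)$ is not attained. It equals $4\pi\kg(1-g)$ plus the minimum given by Theorem \ref{th:main}{\rm(a)} for $\kg=0$.
\item[\rm(ii)] As $H_0\to-\infty$,
\[
\lim\ \inf_{\CS_g(A,V)}\frac{2\HH}{\kh H_0^2}=A_V,\qquad
\liminf\ \inf_{\CS_{\rm ax}(A,V)}\frac{2\HH}{\kh H_0^2}\ge A_V+\frac{A-A_V}{27}.
\]
\end{itemize}
\end{theo}

Finally, existence can fail even when the topology is free.

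\begin{theo}\label{th:packing}
For every $\lambda\in(-2,0)$ and $H_0<0$ there are infinitely many pairs $(A,V)$ with $A>A_V$ for which $\HH$ has no minimizer in $\CS(A,V)$.
\end{theo}

\subsection{Discussion}

\emph{On the threshold.} By Theorem \ref{th:packing}, existence does not extend to all $H_0$. In case (a) with $\kg=0$, the threshold has the right order when $A/A_V$ is large. Indeed, let $H_0=2$, and consider the torus of revolution with radii $1/2$ and $\rho\to\infty$. Then $V=A/4$, $\Lambda\to4$ and $\HH\to0$. By the Cauchy--Schwarz inequality, a multisphere of sign $1$ with the same constraints has $\int H\ge 2A^2/(3V)=8A/3$, hence $\HH\ge2\kh A/9$. Note also that Theorem \ref{th:main} covers any given $H_0\neq0$ if $\lambda$ is close to $-2$.
\medskip

\noindent\emph{On what is not proved.} The theorem of \cite{CV} holds for all $H_0$, in a class that allows self-intersections, so it is not a special case of Theorem \ref{th:main}. For $H_0\ll0$, we do not decide whether the infimum is attained on $\CS_g(A,V)$, or on $\CS(A,V)$ when $\kg=0$. Nor do we decide whether minimizers of genus $0$ are axisymmetric when $H_0=0$.

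\subsection{Plan of the paper and structure of the proof}

We do not use the direct method. Instead, we allow the number $n$ in \eqref{eq:constraints} to be real, and bound the energy of any surface from below by that of a multisphere with real $n$. The bound has a remainder that is \emph{linear} in the distance from $n$ to the integers. For large $|H_0|$ this remainder outweighs what a fractional $n$ can gain.

Section \ref{sec:geo} contains the geometrical inequalities. They start from the proof of the Heintze--Karcher inequality \cite{HK} by Montiel and Ros \cite{MR}. Julin and Niinikoski \cite{JN} used that proof to show that, under a perimeter bound, a surface of almost constant mean curvature is close to a union of equal spheres, with a H\"older estimate. Linear estimates for a single sphere can be found in \cite{BZ}. We need a linear estimate that is uniform in the number of spheres. This is Lemma \ref{lemma:quant}, and it yields the remainder in a sharp reverse Minkowski inequality (Proposition \ref{prop:mink}). Section \ref{sec:ex} treats the one-variable problem in $n$, the lower bounds and the construction of competitors. The theorems are proved in Section \ref{ssec:proofs}.

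\section{Preliminaries and geometrical inequalities}\label{sec:geo}

The letters $c,C$ denote positive universal constants. We write $\|x\|:=\operatorname{dist}(x,\Z)$ for $x\in\R$, and we usually omit the area element.

\subsection{Gauss--Bonnet theorem and normalization}\label{ssec:norm}

Set
\[
h:=\frac{k_1+k_2}2,\qquad \omega:=\frac{|k_1-k_2|}2,\qquad M:=\int_\Sigma h,\qquad W:=\int_\Sigma h^2 .
\]
Since $K=h^2-\omega^2$, the Gauss--Bonnet theorem gives
\begin{equation}\label{eq:GB}
W-\int_\Sigma\omega^2\in4\pi\Z,\qquad\text{and}\qquad W-\int_\Sigma\omega^2\le4\pi\quad\text{if $\Sigma$ is connected.}
\end{equation}
For $\lambda\in(-2,0]$ let $a:=H_0/(2+\lambda)$ and $\mu:=|\lambda|/(2+\lambda)$. Completing the square,
\begin{equation}\label{eq:square}
\HH(\Sigma)=\kh(2+\lambda)\int_\Sigma\big\{(h-a)^2+\mu\omega^2\big\}+\frac{\kg H_0^2}{2(2+\lambda)}|\Sigma| .
\end{equation}
The last term is fixed by the area constraint. A dilation by $|a|$ replaces $a$ by $\sigma=\operatorname{sign}H_0$ and $\Lambda$ by $\Lambda/|a|$. It is thus enough to study
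\[
E_\mu(\Sigma):=\frac1{4\pi}\int_\Sigma\big\{(h-\sigma)^2+\mu\omega^2\big\}.
\]
We also set $\theta:=\mu/(1+\mu)=|\lambda|/2$.

\subsection{Parallel sets}

Let $\Sigma=\partial\Omega$ and $u:=\operatorname{dist}(\cdot,\Sigma)$. For $x\in\Sigma$ and $t>0$ define
\[
\Psi(x,t):=x-t\nu(x),\qquad \tau(x):=\max\{t: B_t(\Psi(x,t))\subset\Omega\},\qquad \Omega_t:=\Omega\cap\{u>t\}.
\]
The function $\tau$ is positive and upper semicontinuous. If $t\le\tau(x)$, then $u(\Psi(x,t))=t$ and $tk_i(x)\le1$, and the Jacobian of $\Psi$ is
\[
J_t=(1-tk_1)(1-tk_2)=(1-th)^2-t^2\omega^2\ge0 .
\]
Taking nearest points, we see that $\Psi$ maps $\{0<t\le\tau\}$ onto $\Omega$. On $\{0<t<\tau\}$ it is injective and $J_t>0$. Define
\begin{equation}\label{eq:D}
q(t):=\int_\Sigma(1-th)^2,\qquad
D(t):=\int_0^t\Big\{\int_{\{\tau<s\}}(1-sh)^2+s^2\int_{\{\tau\ge s\}}\omega^2\Big\}ds .
\end{equation}

\begin{lemma}\label{lemma:inner}
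For every $t>0$,
\[
|\Omega|-\int_0^tq(s)\,ds+D(t)=|\Omega_t|\le\frac{4\pi}3\Big(\frac{q(t)}{4\pi}\Big)^{3/2}.
\]
\end{lemma}
\begin{proof}
Let $p(s):=\int_{\{\tau\ge s\}}J_s$. The expression in braces in \eqref{eq:D} is $q(s)-p(s)$. The graph of $\tau$ is a null set, so the area formula gives $|\Omega|-|\Omega_t|=\int_0^tp$. This is the identity. Moreover $\partial\Omega_t\subset\Psi(\{\tau\ge t\},t)$ has area at most $p(t)\le q(t)$, and the isoperimetric inequality gives the bound.
\end{proof}

\begin{lemma}\label{lemma:outer}
If $\Sigma$ has volume $\frac{4\pi}3R^3$, then
\begin{equation}\label{eq:outer}
\int_\Sigma(1+th)^2\ge4\pi(R+t)^2\qquad\text{for all }t>0 .
\end{equation}
In particular $W\ge4\pi$. If $\Sigma$ is connected, then also
\begin{equation}\label{eq:outer2}
\frac1{4\pi}\int_\Sigma\big\{(1+h)^2+\mu\omega^2\big\}\ge(1-\theta)R^2+2R+1+\theta\frac{|\Sigma|}{4\pi}.
\end{equation}
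\end{lemma}
\begin{proof}
Every boundary point of $\Omega+B_t$ has the form $x+t\nu(x)$ with $1+tk_i(x)\ge0$. Hence this boundary has area at most $\int(1+th)^2$. By the Brunn--Minkowski and isoperimetric inequalities, its area is at least $4\pi(R+t)^2$. This proves \eqref{eq:outer}, and $t\to\infty$ gives $W\ge4\pi$.

For $t=1+\mu$ we have $(1+h)^2+\mu h^2=t^{-1}(1+th)^2+\theta$. Integrating, and using \eqref{eq:outer} and $\int\omega^2\ge W-4\pi$, we obtain \eqref{eq:outer2}.
\end{proof}

\subsection{Quantization of the Willmore energy}

The constant in the next lemma does not depend on the area or on the topology.

\begin{lemma}\label{lemma:quant}
For every surface and every $t>0$ we have $\|W/4\pi\|\le Ct^{-3}D(t)$.
\end{lemma}
\begin{proof}
By scaling we take $t=8$, and we write $D=D(8)$. Since $\|\cdot\|\le\frac12$, we may assume that $D$ is smaller than a universal constant. Let $G:=\{\tau\ge7\}$, a compact set. As $\int_7^8(1-sh)^2ds\ge c(1+h^2)$, definition \eqref{eq:D} gives
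\begin{equation}\label{eq:bad}
\int_{\Sigma\setminus G}(1+h^2)+\int_G\omega^2\le CD .
\end{equation}
Thus $|W-\int_GK|\le CD$. We show that $\int_GK$ is $4\pi$ times a degree, up to an error $CD$.

\emph{Step I. Extension of the normal.} Consider the sets
\[
L:=\Omega\cap\{1\le u\le6\},\qquad L':=\Omega\cap\{2<u<5\},\qquad Z:=\Psi(G\times[1,6])\subset L .
\]
By the area formula and \eqref{eq:bad},
\begin{equation}\label{eq:LZ}
|L\setminus Z|\le\int_{\Sigma\setminus G}\int_1^6(1-sh)^2ds\le CD .
\end{equation}
Define $Y(\Psi(x,s)):=\nu(x)$ on $Z$. This map is $1$-Lipschitz, by a standard argument for rays of a distance function (compare \cite[Theorem 4.8]{Federer}). Let $y=\Psi(x,s)$ and $y'=\Psi(x',s')$ be points of $Z$, with normals $\nu$ and $\nu'$. Then $u(y\mp\nu)=s\pm1$ and $u(y'\mp\nu')=s'\pm1$. Since $u$ is $1$-Lipschitz,
\[
|2+s-s'|\le|y-y'-(\nu+\nu')|,\qquad |2+s'-s|\le|y'-y-(\nu+\nu')| .
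\]
Squaring and adding gives $4\le|y-y'|^2+|\nu+\nu'|^2$, that is, $|\nu-\nu'|\le|y-y'|$.

By Kirszbraun's theorem, $Y$ extends to a $1$-Lipschitz map of $\R^3$ into itself. As $D$ is small, \eqref{eq:LZ} shows that $B_{1/2}(y)$ meets $Z$ for every $y\in L'$. Hence $|Y|\ge\frac12$ on $L'$, and $\hat Y:=Y/|Y|$ is a locally $2$-Lipschitz map from $L'$ to $\mathbb S^2$.

\emph{Step II. The degree.} Let $\zeta:=\min\{1,(u-3)_+\}$ in $\Omega$, and $\zeta:=0$ outside $\Omega$. Let $\mathrm{vol}$ be the area form of $\mathbb S^2$. We claim that
\[
I:=\int_{L'}d\zeta\wedge\hat Y^*\mathrm{vol}\in4\pi\Z .
\]
Mollify $\zeta$ and $Y$ at a scale $\e<\frac14$, and put $\hat Y_\e:=Y_\e/|Y_\e|$. For a regular value $b\in(0,1)$, the set $\{\zeta_\e=b\}$ is a closed oriented surface in $L'$, possibly empty. The integral of $\hat Y_\e^*\mathrm{vol}$ over it lies in $4\pi\Z$, and by Stokes' theorem it does not depend on $b$. By the coarea formula, the mollified version of $I$ lies in $4\pi\Z$. The gradients converge boundedly almost everywhere as $\e\to0$, and the claim follows.

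On $G\times(2,5)$ we have $\hat Y\circ\Psi=\nu$ and $\zeta\circ\Psi=\min\{1,(s-3)_+\}$. Two Lipschitz maps that agree on a set have the same differential almost everywhere on it. Moreover, $\Psi$ is injective on $G\times(2,5)$ and its Jacobian has a fixed sign there. Therefore
\[
\int_{L'\cap Z}d\zeta\wedge\hat Y^*\mathrm{vol}=\pm\int_{G\times[3,4]}ds\wedge\nu^*\mathrm{vol}=\pm\int_GK .
\]
By \eqref{eq:LZ}, the contribution of $L'\setminus Z$ to $I$ is at most $CD$ in absolute value.
\end{proof}

\subsection{A bound on the total mean curvature}

We now show that multispheres of sign $1$ maximize $M$ for given area, volume and Willmore energy.

\begin{prop}\label{prop:mink}
Let $\Sigma\in\CS(A,V)$ and $n:=W/4\pi-1>0$. Suppose that $R\ge r>0$ satisfy \eqref{eq:constraints} with $\sigma=1$. Then
\[
\Delta:=R+nr-\frac{M}{4\pi}\ \ge\ c_0\frac{r^2}{R}\|n\| ,
\]
where $c_0\in(0,1]$ is universal. If $\Delta=0$ and $R>r$, then $\Sigma$ is a multisphere of sign $1$ with radii $R$, $r$ and with $n$ small spheres.
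\end{prop}
\begin{proof}
We have $q(s)=A-2sM+s^2W=4\pi\{(R-s)^2+n(r-s)^2+2s\Delta\}$. Lemma \ref{lemma:inner} with $t=r$ becomes
\begin{equation}\label{eq:key}
0\le D(r)\le4\pi r^2\Delta+\frac{4\pi}3\Big\{\big((R-r)^2+2r\Delta\big)^{3/2}-(R-r)^3\Big\}.
\end{equation}
The right-hand side is negative if $\Delta<0$, so $\Delta\ge0$. If $\Delta>r/2$, the asserted inequality is obvious. Otherwise $(R-r)^2+2r\Delta\le R^2$, and \eqref{eq:key} gives $D(r)\le8\pi rR\Delta$. Lemma \ref{lemma:quant} then yields $\|n\|\le CR\Delta/r^2$.

If $\Delta=0$, then $D(r)=0$. Since $\tau>0$, this forces $\omega\equiv0$, so $\Sigma$ consists of $n+1$ round spheres. Let $\rho_i$ be the value of $1/h$ on the $i$-th sphere. The values of $W,M,A,V$ show that $\sum_i\rho_i^j=R^j+nr^j$ for $j=0,1,2,3$. Consequently
\[
\sum_i(\rho_i-r)^2=(R-r)^2,\qquad \sum_i(\rho_i-r)^2(R-\rho_i)=0 .
\]
The first identity gives $\rho_i\le R$, and the second then gives $\rho_i\in\{r,R\}$. By the first again, exactly one $\rho_i$ equals $R$. All $\rho_i$ are positive, so the spheres are not nested.
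\end{proof}

\subsection{A bound on the volume}

We use the following part of the theorem of De Lellis and M\"uller \cite[Theorem 1.1]{DLM}. \emph{There is $\xi_0\in(0,1)$ such that, if $\Sigma$ is connected, $|\Sigma|=4\pi$ and $\xi:=\int\omega^2\le\xi_0$, then $\int|d\nu-\mathrm{Id}|^2\le C\xi$, and $\Sigma$ has a conformal parametrization $\psi:\mathbb S^2\to\Sigma$ with $\|\nabla\psi\|_{W^{1,2}}\le C$.}

\begin{lemma}\label{lemma:vol}
If $\Sigma=\partial\Omega$ is connected and $r>0$, then
\[
3|\Omega|\ge\frac32r|\Sigma|-\frac12r^3W-Cr^3\int_\Sigma\Big\{\Big(h-\frac1r\Big)^2+\omega^2\Big\}.
\]
\end{lemma}
\begin{proof}
We first show that if $|\Sigma|=4\pi\rho^2$ and $\xi\le\xi_0$, then
\begin{equation}\label{eq:RS}
3|\Omega|\ge4\pi\rho^3(1-C\xi).
\end{equation}
This estimate is due to R\"oger and Sch\"atzle \cite{RoSch}; we include a short derivation. Take $\rho=1$ and set $X:=x-\nu$. Translate $\Sigma$ so that $X\circ\psi$ has mean zero. The Sobolev inequality on $\mathbb S^2$ and the conformal invariance of the Dirichlet integral give
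\[
\int_\Sigma|X|^2\le\|X\circ\psi\|_{L^4}^2\|\nabla\psi\|_{L^4}^2\le C\int_\Sigma|\nabla X|^2\le C\xi .
\]
Moreover $\int(h-1)^2\le C\xi$, and $2\int(h-1)\le W-4\pi\le\xi$. By Minkowski's formula $|\Sigma|=\int h\,x\cdot\nu$, we get
\[
4\pi-3|\Omega|=\int_\Sigma(h-1)(1+X\cdot\nu)\le C\xi ,
\]
which is \eqref{eq:RS}.

To prove the lemma, take $r=1$ and let $\eta$ be the integral in the statement. By \eqref{eq:GB},
\[
|\Sigma|\le2\int_\Sigma(h-1)^2+2W\le8\pi+2\eta .
\]
If $\eta\ge\xi_0$, the right-hand side in the statement is therefore negative for $C$ large. If $\eta<\xi_0$, then $\rho\le2$. We conclude by \eqref{eq:RS}, the inequality $\rho^3\ge\frac32\rho^2-\frac12$, and $W\ge4\pi$.
\end{proof}

\subsection{Surfaces of revolution}

The next lemma is used only for Theorem \ref{th:connected}(ii). For related work on the total mean curvature of axisymmetric surfaces, see \cite{DHMT}.

\begin{lemma}\label{lemma:ax}
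If $\Sigma\in\CS_{\rm ax}(A,V)$ and $V=\frac{4\pi}3\gamma^3$, then
\[
\int_\Sigma(1+h)^2\ge A_V+\frac{A-A_V}{27}-\frac{8A}{\sqrt\gamma}.
\]
\end{lemma}
\begin{proof}
The generating curve $(\rho,z)$ is a simple closed curve in $\{\rho>0\}$, or a simple arc with endpoints on the axis. We parametrize it by arc-length, counterclockwise around the meridian section $Q$ of $\Omega$. With $(\dot\rho,\dot z)=(\cos\varphi,\sin\varphi)$ we have
\[
2h=\dot\varphi+\frac{\sin\varphi}\rho,\qquad dA=2\pi\rho\,ds .
\]

Let $t>0$ be a regular value of $\rho$, taken $j(t)$ times. If $j(t)>0$, the set $\{\rho>t\}$ consists of $j(t)/2$ arcs. Each arc, together with its chord, is a simple closed curve with two convex corners. By the theorem of turning tangents, the arc turns by less than $2\pi$ in absolute value. Hence $\int_{\{\rho>t\}}\dot\varphi\,ds\ge-\pi j(t)$. This also holds if $j(t)=0$, since the integral is then $0$ or $2\pi$. Integrating in $t$, for every nondecreasing Lipschitz function $f$ with $f(0)=0$ we obtain
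\begin{equation}\label{eq:turn}
\int f(\rho)\dot\varphi\,ds\ge-\pi\int f'(\rho)|\dot\rho|\,ds .
\end{equation}

Fix $\ell>0$, and let $f(\rho):=\min\{\rho,\ell\}$ and $w:=f(\rho)/\rho$. Applying \eqref{eq:turn} to $f$ and to $(\rho-\ell)_+$ gives
\begin{equation}\label{eq:wh}
2\int_\Sigma wh\ge-(\pi+1)\int_\Sigma\frac w\rho,\qquad 2\int_\Sigma(1-w)h\ge-(\pi+1)\frac A\ell .
\end{equation}
An integration by parts and Green's formula show that
\begin{gather*}
2\int_\Sigma wh\sin\varphi=2\pi\int(f'\cos^2\varphi+w\sin^2\varphi)\,ds\ge\int_{\Sigma\cap\{\rho<\ell\}}\frac1\rho,\\
\int_\Sigma w\sin\varphi=2\pi\int_Qf'\,d\rho\,dz\ge0 .
\end{gather*}
Therefore $\int_\Sigma w/\rho\le A/\ell+2\int_\Sigma w|1+h|$. Set $b:=\int_\Sigma w$ and $e:=\int_\Sigma w(1+h)^2$. By the first inequality in \eqref{eq:wh},
\[
b=\int_\Sigma w(1+h)-\int_\Sigma wh\le(\pi+2)\sqrt{be}+\frac{(\pi+1)A}{2\ell}.
\]
Since $(\pi+2)^2<27$, Young's inequality gives $b\le27e+(\pi+1)A/\ell$. By the second inequality in \eqref{eq:wh},
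\[
\int_\Sigma(1+h)^2\ge e+\int_\Sigma(1-w)(1+2h)\ge\frac A{27}+\frac{26}{27}(A-b)-\frac{5A}\ell .
\]

Finally, move $Q\cap\{\rho>\ell\}$ a distance $\ell$ towards the axis and rotate it. The resulting solid has boundary area at most $2\pi\int(\rho-\ell)_+ds=A-b$. Its volume is at least $V-2\pi\ell|Q|\ge V-\ell A$, because $|Q|=\int\rho\dot z\,ds\le A/2\pi$. The isoperimetric inequality gives
\[
A-b\ge A_V(1-\ell A/V)=A_V-3\ell A/\gamma .
\]
We conclude by choosing $\ell=\sqrt\gamma$.
\end{proof}

\section{Existence and nonexistence of minimizers}\label{sec:ex}

We work in the normalization of Section \ref{ssec:norm}, and we set
\[
\alpha:=\frac A{4\pi},\qquad\beta:=\frac{3V}{4\pi},\qquad\gamma:=\beta^{1/3}<\sqrt\alpha .
\]

\subsection{The energy of multispheres}

Let $I:=(0,\beta/\alpha]$ if $\sigma=1$, and $I:=(0,\infty)$ if $\sigma=-1$. The constraints \eqref{eq:constraints} are equivalent to
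\begin{equation}\label{eq:Rn}
R^2(R-\sigma r)=\beta-\sigma r\alpha,\qquad nr^2=\alpha-R^2 .
\end{equation}
For $r\in I$ the first equation has a unique positive solution $R(r)$. It satisfies $R<\sqrt\alpha$, and $R\ge r$ if $\sigma=1$. The second equation then defines $n(r)>0$.

With $\varrho:=\sigma R$ the constraints read $\varrho^2+nr^2=\alpha$ and $\varrho^3+nr^3=\sigma\beta$. Differentiating them in the interior of $I$, we find
\begin{equation}\label{eq:der}
\frac rn\frac{dn}{dr}=-\frac{6(\varrho-r)}{3\varrho-2r}<0,\qquad\frac{d\varrho}{dn}=\frac{r^3}{6\varrho(\varrho-r)} .
\end{equation}
Thus $n$ can be used as the parameter. If $\sigma=-1$ it ranges over $(0,\infty)$. If $\sigma=1$ it ranges over $[n_0,\infty)$, where $n_0:=\alpha^3/\beta^2-1>0$ corresponds to $R=r=\beta/\alpha$. Define
\[
\Phi(n):=(\varrho-1)^2+n(r-1)^2=\alpha+1+n-2(\varrho+nr).
\]
A multisphere in $\CS(A,V)$ of sign $\sigma$ with $N$ small spheres has $E_\mu=\Phi(N)$, for every $\mu$. By \eqref{eq:der},
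\begin{equation}\label{eq:Phi}
\Phi'=1-r+\frac{r^2}{3\varrho},\qquad
\Phi''=-\frac{dr}{dn}\Big(1-\frac{2r}{3\varrho}\Big)-\frac{r^5}{18\varrho^3(\varrho-r)} .
\end{equation}

\begin{defi}
Let $T\ge216$. The pair $(A,V)$ is \emph{$T$-regular} if $[\frac12,2]\subset I$ and, for all $r\in[\frac12,2]$,
\[
R\ge T,\qquad TR\le n\le8R^3 .
\]
\end{defi}

\begin{lemma}\label{lemma:regular}
If $T\ge216$ and $\Lambda\le1/(6T)$, then $(A,V)$ is $T$-regular, and $nr^3\le R^3/T$ for all $r\in[\frac12,2]$.
\end{lemma}
\begin{proof}
The hypothesis reads $\beta(\alpha-\gamma^2)\ge18T\alpha^2$. It implies
\[
\gamma\ge\beta/\alpha\ge18T,\qquad\alpha-\gamma^2\ge18T\gamma .
\]
For $r\in[\frac12,2]$ we have $|R^3-\beta|=nr^3\le2\alpha\le\beta/(9T)$. Hence $\gamma/2\le R\le2\gamma$, and so $R\ge T$, $nr^3\le R^3/T$ and $n\le8R^3$. Moreover $|R^2-\gamma^2|\le|R^3-\gamma^3|/R\le nr^2$. Thus $18T\gamma\le\alpha-\gamma^2\le2nr^2\le8n$, which gives $n\ge TR$.
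\end{proof}

\begin{lemma}\label{lemma:Phi}
Let $(A,V)$ be $T$-regular. Then $\Phi$ has a unique critical point $n_*$. The minimum $m$ of $\Phi$ over the integers of its domain exists, and it can be attained only at $\lfloor n_*\rfloor$ or $\lceil n_*\rceil$. For every $n$ in the domain,
\begin{equation}\label{eq:round}
\Phi(n)\ge m-\frac{2\|n\|}n,\qquad\text{and}\qquad\Phi(n)>m\quad\text{if }r\notin[\tfrac12,2].
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:Phi}, $\Phi'<0$ where $r>\frac32$, and $\Phi'>0$ where $r<\frac34$. For the second assertion with $\sigma=-1$, note that there $n\ge1$, hence $R>r$.

For $r\in[\frac12,2]$ we have $R\ge2r$, so \eqref{eq:der} gives $\frac r{3n}\le-\frac{dr}{dn}\le\frac{2r}{3n}$. In this range, therefore,
\[
0<\frac r9\Big(\frac2n-\frac{r^4}{R^4}\Big)\le\Phi''\le\frac2n ,
\]
where the first inequality follows from $n\le8R^3$ and $R>64$. Thus $\Phi'$ has a unique zero $n_*$, at which $r\in[\frac34,\frac32]$. The function $\Phi$ decreases strictly before $n_*$ and increases strictly after it.

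The bound on $dr/dn$ also gives $n(\frac12)\ge\frac32n(\frac34)$ and $n(\frac32)\ge\frac43n(2)$. Since $n(2)\ge T$, the interval $J:=[\lfloor n_*\rfloor,\lceil n_*\rceil]$ is contained in $[n(2),n(\frac12)]$. Outside $J$ we have $\Phi>m$. For $n\in J$, comparison with the chord gives $\Phi(n)\ge m-\frac12\|n\|\max_J\Phi''\ge m-2\|n\|/n$.
\end{proof}

\subsection{Lower bounds}

\begin{prop}[Positive spontaneous curvature]\label{prop:pos}
Let $\sigma=1$ and $\mu\ge0$, and let $(A,V)$ be $T$-regular with $T\ge8/c_0$. Then $E_\mu\ge m$ on $\CS(A,V)$. Equality is possible only for multispheres of sign $1$.
\end{prop}
\begin{proof}
Suppose that $E_\mu(\Sigma)\le m$, so that $E_0(\Sigma)\le m$. Let $n:=W/4\pi-1$. Note that $1+n_0<\alpha$, because $\beta/\alpha\ge2$. If $n<n_0$, then $M\le\sqrt{AW}$ gives
\[
E_0(\Sigma)\ge\big(\sqrt\alpha-\sqrt{1+n}\big)^2>\big(\sqrt\alpha-\sqrt{1+n_0}\big)^2=\Phi(n_0).
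\]
At $n_0$ we have $R=r$, so $r\notin[\frac12,2]$ by regularity, and $\Phi(n_0)>m$. This is a contradiction.

Hence $n\ge n_0$, and Proposition \ref{prop:mink} applies with the corresponding radii. Expanding the square,
\[
E_0(\Sigma)=\alpha+1+n-\frac{M}{2\pi}=\Phi(n)+2\Delta .
\]
Thus $\Phi(n)\le m$, and $r\in[\frac12,2]$ by \eqref{eq:round}. It follows that
\[
\Delta\ge\frac{c_0\|n\|}{4R}\ge\frac{2\|n\|}{TR}\ge\frac{2\|n\|}n .
\]
By \eqref{eq:round} again, $E_0(\Sigma)\ge m+\Delta$. Therefore $\Delta=0$, $\Sigma$ is a multisphere of sign $1$, and $E_\mu(\Sigma)=m$.
\end{proof}

\begin{prop}[Negative spontaneous curvature]\label{prop:neg}
There is a universal $C_1$ with the following property. Let $\sigma=-1$ and $\mu>0$, and let $(A,V)$ be $T$-regular with $\theta T\ge C_1$. Then $E_\mu\ge m$ on $\CS(A,V)$. Equality is possible only for multispheres of sign $-1$.
\end{prop}
\begin{proof}
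Suppose that $E_\mu(\Sigma)\le m$.

\emph{Step I. Outer and inner components.} Each component of $\Sigma$ bounds a bounded domain. We call the component \emph{outer} if $\nu$ points out of that domain, and \emph{inner} otherwise. Let $\Sigma^+$ and $\Sigma^-$ be the unions of the outer and of the inner components. Let $\frac{4\pi}3S^3$ and $\frac{4\pi}3U$ be the corresponding sums of enclosed volumes. Then $S^3-U=\beta$, and so $S\ge\gamma$.

By the isoperimetric inequality, $e:=|\Sigma^+|/4\pi-S^2\ge0$, with equality only if $\Sigma^+$ is a single round sphere. Summing \eqref{eq:outer2} over the outer components, we see that $\Sigma^+$ contributes at least $(S+1)^2+\theta e$ to $E_\mu(\Sigma)$.

Define $k$, $r$ and $\e$ by
\[
4\pi k=\int_{\Sigma^-}h^2,\qquad4\pi kr^2=|\Sigma^-|,\qquad4\pi\e=\int_{\Sigma^-}\Big\{\Big(h+\frac1r\Big)^2+\omega^2\Big\},
\]
with $r:=1$ if $\Sigma^-$ is empty. Put $\eta:=(1/r-1)^2$. Expanding both sides, one checks that
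\[
\int_{\Sigma^-}(1+h)^2=4\pi kr^2\eta+r\int_{\Sigma^-}\Big(h+\frac1r\Big)^2 .
\]
Consequently
\begin{equation}\label{eq:split}
E_\mu(\Sigma)\ge(S+1)^2+\theta e+kr^2\eta+\min\{r,\mu\}\,\e,\qquad\alpha=S^2+e+kr^2 .
\end{equation}
We apply \eqref{eq:GB} and Lemma \ref{lemma:vol} to each inner component, with its own outer normal $-\nu$. Summing, we obtain
\begin{equation}\label{eq:holes}
\|k\|\le\e,\qquad U\ge kr^3-Cr^3\e .
\end{equation}

\emph{Step II. The radius $r$ is close to $1$.} Let $R_1:=R(1)$ and $n_1:=n(1)$. By \eqref{eq:round},
\begin{equation}\label{eq:mup}
m\le\Phi(n_1)+1=(R_1+1)^2+1 .
\end{equation}
Since $R_1^3-\gamma^3=n_1$, we have $(R_1+1)^2-(\gamma+1)^2\le2(R_1^2-\gamma^2)\le2n_1/R_1$. From \eqref{eq:split}, \eqref{eq:mup} and $S\ge\gamma$ we deduce
\[
S^2\le R_1^2+1,\qquad\theta e+kr^2\eta\le\frac{3n_1}{R_1}\le\frac{3n_1}T .
\]
For $C_1\ge24$ it follows that
\[
kr^2=\alpha-S^2-e\ge n_1-1-\frac{3n_1}{\theta T}\ge\frac{n_1}2 .
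\]
Hence $\Sigma^-\ne\emptyset$ and $\eta\le6/T\le\theta/4$. In particular $r\in[\frac12,2]$ and $\min\{r,\mu\}\ge\theta/2$.

\emph{Step III. Comparison at the same $r$.} Let $R=R(r)$, $n=n(r)$ and $x:=S^2-R^2$. Then $(n-k)r^2=x+e$, and \eqref{eq:holes} gives
\begin{equation}\label{eq:dist}
\|n\|\le4(|x|+e+\e).
\end{equation}
By \eqref{eq:holes} and \eqref{eq:Rn},
\[
S^3+rS^2=\beta+r\alpha+U-kr^3-re\ge R^3+rR^2-C(e+\e).
\]
If $x<0$, this implies $R|x|\le R^3-S^3\le C(e+\e)$. The negative part of $x$ therefore satisfies $x_-\le C(e+\e)/T$. Now \eqref{eq:split} yields, for $C_1$ large,
\begin{align*}
E_\mu(\Sigma)-\Phi(n)&\ge\Big(1+\frac2{S+R}-\eta\Big)x+(\theta-\eta)e+\frac\theta2\e\\
&\ge\frac{|x|}2-3x_-+\frac\theta2(e+\e)\ \ge\ \frac\theta4(|x|+e+\e).
\end{align*}
Together with \eqref{eq:round} and \eqref{eq:dist}, this gives
\[
E_\mu(\Sigma)\ge m+\Big(\frac\theta4-\frac8n\Big)(|x|+e+\e).
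\]
The coefficient is positive if $C_1>32$, since $n\ge T$. Hence $E_\mu(\Sigma)=m$ and $x=e=\e=0$. Thus $\Sigma^+$ is one sphere of radius $R$, and the inner components are spheres of radius $r$. As there is no other outer component, they bound disjoint balls inside $\Sigma^+$.
\end{proof}

\subsection{Necks and compatibility of constraints}

A \emph{cluster} is a configuration as in Definition \ref{def:multi}, except that the spheres may be tangent. Each contact point lies on exactly two spheres. The \emph{contact graph} has the spheres as vertices and the contact points as edges. We use the familiar catenoidal neck construction (see, e.g., \cite{RS,Scharrer}).

\begin{lemma}\label{lemma:necks}
Consider a cluster of sign $\sigma$ with $N$ small spheres that satisfies \eqref{eq:constraints}.
\begin{itemize}
\item[\rm(i)] We have $\inf_{\CS(A,V)}E_\mu\le\Phi(N)$ for every $\mu\ge0$.
\item[\rm(ii)] If the contact graph is connected and has at least $g$ independent cycles, then $\inf_{\CS_g(A,V)}E_0\le\Phi(N)$.
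\end{itemize}
\end{lemma}
\begin{proof}
Near a contact point, the two spheres are graphs of functions $f_\pm(y)$ over their common tangent plane. These vanish at $0$ together with their gradients, and $f_-<f_+$ for $y\ne0$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$, replace $f_\pm$ by
\[
\chi(|y|/\delta)f_\pm(y)\pm\big(1-\chi(|y|/\delta)\big)b(y).
\]
The choice $b\equiv\delta^3$ separates the two sheets. The choice $b(y)=\delta^3\operatorname{arcosh}(|y|/\delta^3)$, for $|y|\ge\delta^3$, joins them by a catenoid. In both cases the result is smooth and embedded. It has $h=0$ over $\{|y|\le\delta\}$, and curvatures bounded uniformly in $\delta$ over $\{\delta\le|y|\le2\delta\}$.

Perform one of the two operations at every contact point. We obtain a surface whose enclosed set is unchanged away from these points. Its area, volume, $M$ and $W$ differ from those of the cluster by $O(\delta^2)$.

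To restore the constraints, fix nonnegative bump functions $\phi_0$ on the large sphere and $\phi_1$ on a small sphere, of integral $1$ and supported away from the contact points. Displace the surface by $(t_0\phi_0+t_1\phi_1)\nu$. The resulting change of area and volume does not depend on $\delta$. Its differential at $t=0$ has columns $(2/R,1)$ and $(2\sigma/r,1)$, which are independent. By the inverse function theorem, some $t=O(\delta^2)$ gives a surface $\Sigma_\delta\in\CS(A,V)$, and $E_0(\Sigma_\delta)\to\Phi(N)$.

For (i), separate all contacts. Then $\int\omega^2=W-4\pi(N+1)\to0$. For (ii), choose a connected spanning subgraph with exactly $g$ independent cycles. Insert catenoids at its edges and separate the other contacts. The resulting surface is connected and has genus $g$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:main}, \ref{th:connected} and \ref{th:packing}}\label{ssec:proofs}

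\begin{proof}[Proof of Theorem \ref{th:main}]
After normalization, $\Lambda\le1/C_*$ in case (a), and $\Lambda\le2\theta/C_*$ in case (b). For $C_*$ large, Lemma \ref{lemma:regular} shows that Proposition \ref{prop:pos}, respectively Proposition \ref{prop:neg}, applies. Let $N$ be an integer with $\Phi(N)=m$, and let $R$ and $r\in[\frac12,2]$ be the corresponding radii. We check that a multisphere with these data exists.

For $\sigma=1$ this is clear, and the centres can be placed on a line. For $\sigma=-1$ let $j:=\lceil N^{1/3}\rceil$. By Lemma \ref{lemma:regular},
\begin{equation}\label{eq:cube}
3rj\le6rN^{1/3}\le R .
\end{equation}
Thus $N$ disjoint closed balls of radius $r$ fit in a cube of side $R$, which fits in the open ball of radius $R$.

The minimum is therefore $m$, and it is attained only at multispheres of sign $\sigma$. The description of $N$ follows from Lemma \ref{lemma:Phi} and \eqref{eq:Phi}, after undoing the dilation.

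Finally, if a multisphere is invariant under the rotations about a line, so is each of its components, and all centres lie on that line. For $\sigma=-1$ this requires $Nr<R$, whereas $Nr\ge TR/2>R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:connected}]
On $\CS_g(A,V)$ the Gaussian term is constant. We normalize as in Section \ref{ssec:norm} with $\lambda=0$, that is, with $a=H_0/2$. Then
\[
\HH=8\pi\kh E_0+4\pi\kg(1-g).
\]

We claim that $\inf_{\CS_g(A,V)}E_0\le m$, for both signs, if $|H_0|\ge C_g\Lambda$ with $C_g$ large. Take $N,R,r,j$ as in the previous proof. By Lemma \ref{lemma:regular}, $N\ge T^2$ is as large as we wish. Centre the small spheres at the first $N$ points of $2r\{1,\dots,j\}^3$ in lexicographic order. Their contact graph is connected and contains a full $j\times j$ grid, so it has at least $(j-1)^2\ge g$ independent cycles. Place this configuration outside the large sphere if $\sigma=1$. If $\sigma=-1$, place it inside, which is possible by \eqref{eq:cube}. Then translate it until it first touches the large sphere. Lemma \ref{lemma:necks}(ii) proves the claim.

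If $\sigma=1$, Proposition \ref{prop:pos} gives $E_0>m$ on every connected surface in $\CS(A,V)$. This proves (i).

Now let $H_0\to-\infty$. In normalized variables $\gamma\to\infty$, while $\alpha/\gamma^2=A/A_V$ stays fixed. By \eqref{eq:outer}, the claim and \eqref{eq:round},
\[
(\gamma+1)^2\le\inf_{\CS_g(A,V)}E_0\le(R(1)+1)^2+1,\qquad R(1)^3\le\gamma^3+\alpha .
\]
Hence $\gamma^{-2}\inf_{\CS_g(A,V)}E_0\to1$. On the other hand, Lemma \ref{lemma:ax} gives
\[
\liminf\ \gamma^{-2}\inf_{\CS_{\rm ax}(A,V)}E_0\ge1+\frac1{27}\Big(\frac A{A_V}-1\Big).
\]
In the original variables $16\pi\gamma^2=H_0^2A_V$. Connected axisymmetric surfaces have genus $0$ or $1$, so their Gaussian term is bounded, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:packing}]
We work in normalized variables, with $\sigma=-1$. For $N\ge2$, let $\xi$ be the least radius of a closed ball that contains $N$ unit balls with disjoint interiors. It exists by compactness, and $N<\xi^3\le CN$. Define
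\[
r_N:=\frac{3\xi}{3\xi+1},\qquad R_N:=\xi r_N,\qquad\alpha:=R_N^2+Nr_N^2,\qquad\beta:=R_N^3-Nr_N^3>0 .
\]
Then $A>A_V$, and $\Phi'(N)=0$ by \eqref{eq:Phi}.

For $\sigma=-1$, the logarithmic derivative in \eqref{eq:der} lies in $[-3,-2]$. Since $r_N\in[\frac12,2]$, for all $r\in[\frac12,2]$ we obtain
\[
\frac N{64}\le n\le64N,\qquad\frac n8\le R^3=\beta+nr^3\le CN .
\]
Hence, for any given $T$, the pair $(A,V)$ is $T$-regular once $N$ is large. For such $N$, Lemma \ref{lemma:Phi} shows that $N$ is the only integer at which $\Phi=m$.

Dilating an optimal packing by $r_N$ gives a cluster that satisfies \eqref{eq:constraints}. By Lemma \ref{lemma:necks}(i) and Proposition \ref{prop:neg}, the infimum of $E_\mu$ on $\CS(A,V)$ is $m$. By the same proposition, a minimizer would provide $N$ disjoint closed balls of radius $r_N$ inside an \emph{open} ball of radius $\xi r_N$. This contradicts the minimality of $\xi$. Since $\alpha\to\infty$ with $N$, we obtain infinitely many pairs $(A,V)$.
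\end{proof}

\end{document}
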